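# Infinite Inflation in Arbitrary Multi-Field Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moments of the number of $e$-folds in multi-field stochastic inflation are studied without assuming any symmetry. For any potential, any field-space metric and any reflecting large-field wall, each moment is shown to be comparable, from above and from below, to a one-dimensional integral of capacities. This gives a necessary and sufficient condition for its divergence when the wall is removed. For $D$ fields in a monomial potential $r^p$, the known threshold for infinite inflation is $D\ge p$. It becomes $\sum_i1/p_i\ge1$ when the fields have different exponents, and a condition on the Newton polytope when they interact. With three or more canonical fields and a spherical wall, all moments diverge together, and the rescaled number of $e$-folds then has a universal limiting distribution. The regulator matters: a wall at fixed energy can give a finite mean and an infinite variance, and an absorbing wall changes the threshold for the mean itself.

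## 1 Introduction

On super-Hubble scales, light scalar fields undergo a random motion during inflation, sourced by the quantum fluctuations that cross the Hubble radius [1]. The number of $e$-folds $\mathcal N$ needed to end inflation is then a first passage time. In the stochastic-$\delta N$ formalism [2, 3], its moments determine the correlation functions of curvature perturbations.

Assadullahi, Firouzjahi, Noorbala, Vennin and Wands [4] derived the partial differential equations that these moments obey when $D$ fields are present, and solved them for potentials that depend only on $r=|\phi|$. They found two critical behaviours. The probability $p_+$ of reaching arbitrarily large field values is positive only for $D>2$. For $v\propto r^p$, the mean $\langle\mathcal N\rangle$ diverges as a reflecting wall is sent to infinity if $D\geq p$, which they called "infinite inflation". The consequences for correlation functions were studied in Ref. [5].

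The result on $p_+$ was extended to generic potentials by Noorbala and Firouzjahi [6]. As far as we know, thresholds for the moments have been obtained only for problems that reduce to one dimension. In particular, the recent analyses by Takahashi and Tokeshi [7, 8] assume $O(D)$ symmetry and leave the non-symmetric case open. In this paper we solve that case, for moments of every order.

Our tools come from potential theory. For recurrent diffusions, the link between finite mean return times and a normalisable stationary distribution is classical [9], although the diffusion of interest here is transient for $D>2$. Capacities are used to compute mean exit times in metastable systems [10], and they control the lowest eigenvalue through Maz'ya's inequality [11]. Polynomial moments of hitting times have been bounded in one dimension [12], and related to weak Poincaré and Nash inequalities [13, 14]. Our upper bound adapts the rearrangement method of Talenti [15] and of Cianchi and Maz'ya [16]. We are not aware of an earlier two-sided formula such as Eq. (2.8) below.

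The paper is arranged as follows. In Sec. 2, the general result is stated. In Sec. 3, it is turned into explicit criteria for infinite inflation, and the limiting distribution of $\mathcal N$ is obtained. In Sec. 4, the roles of the shape and the nature of the wall are examined. We conclude in Sec. 5, and the proofs are given in the appendices.

## 2 Moments from Capacities

### 2.1 Setup and Boundary Conditions

We set $M_{\rm Pl}=1$ and $v=V/(24\pi^2)$. In slow roll and in the Itô convention, the moments $f_n(\phi)=\langle\mathcal N^n\rangle$ for a starting point $\phi$ satisfy [4]

$$
\mathcal L f_n=-nf_{n-1},\qquad f_0=1,\qquad 
\mathcal L=v\Delta-\frac{\nabla v}{v}\cdot\nabla=v\,e^{-1/v}\,\nabla\cdot\left(e^{1/v}\nabla\right).\tag{2.1}
$$

Field space may be any complete Riemannian manifold. In that case $\nabla$, $\Delta$ and the volume element $\mathrm d\phi$ are the covariant ones (see Ref. [17] for the covariant theory).

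The inflationary domain $\Omega_\infty$ is connected and unbounded. Its boundary $\partial\Omega_-$, where inflation ends, is smooth and compact. The potential is smooth and positive on $\Omega_\infty\cup\partial\Omega_-$, and is otherwise arbitrary.

A smooth wall $\partial\Omega_+$ cuts out a bounded connected domain $\Omega\subset\Omega_\infty$, whose boundary is the disjoint union of $\partial\Omega_-$ and $\partial\Omega_+$. One imposes $f_n=0$ on $\partial\Omega_-$. Until Sec. 4.2 the wall is reflecting, so the normal derivative of $f_n$ vanishes on it. "Removing the wall" means that $\Omega$ eventually contains every bounded part of $\Omega_\infty$.

We fix a smooth, bounded, connected neighbourhood $U\subset\Omega_\infty$ of $\partial\Omega_-$ that contains the starting point $\phi^{\rm in}$, and we consider walls that lie beyond $U$. The notation $a\lesssim b$ means $a\le Cb$ with $C$ independent of the wall, and $a\asymp b$ means $a\lesssim b\lesssim a$.

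### 2.2 Flux through the End-Surface

The last form of $\mathcal L$ in Eq. (2.1) describes a conducting medium with conductivity $e^{1/v}$. Let us define a measure $\mu$, its total mass $Z$, an energy $\mathcal E$ and a flux $\Phi$ by

$$
\mathrm d\mu=\frac{e^{1/v}}{v}\mathrm d\phi,\qquad Z=\mu(\Omega),\qquad 
\mathcal E(\psi)=\int_\Omega e^{1/v}|\nabla\psi|^2\mathrm d\phi,\qquad 
\Phi[\psi]=\oint_{\partial\Omega_-}e^{1/v}\,\partial_\perp\psi ,\tag{2.2}
$$

where $\partial_\perp$ points into $\Omega$. The operator $-\mathcal L$ is self-adjoint in $L^2(\mu)$, with quadratic form $\mathcal E$. Integrating Eq. (2.1) against $\mu$ gives

$$
\Phi_n\equiv\Phi[f_n]=n\int_\Omega f_{n-1}\,\mathrm d\mu .\tag{2.3}
$$

In Appendix B, it is shown that this flux controls the moment itself,

$$
f_n(\phi^{\rm in})\asymp\Phi_n .\tag{2.4}
$$

It therefore remains to estimate the $\mu$-averages of the moments.

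### 2.3 Trapping Profile

The capacity of a set $A\subset\Omega$ is its conductance to the end-surface,

$$
\operatorname{cap}(A)=\inf\left\{\mathcal E(\psi):\ \psi\text{ Lipschitz},\ \psi=0\text{ on }\partial\Omega_-,\ \psi\ge1\text{ on }A\right\}.
$$

By truncation, one may assume $0\le\psi\le1$. For $0<s<Z$, define

$$
\rho(s)=\sup_{\mu(A)\ge s}\frac1{\operatorname{cap}(A)},\qquad \tau(s)=s\,\rho(s),\qquad J_k=\int_0^Z\tau^k(s)\,\mathrm ds .\tag{2.5}
$$

The non-increasing function $\rho$ is the reciprocal of Maz'ya's isocapacitary function. We call $\tau$ the "trapping profile". To see why, take a single field, and let $\phi(s)$ be the point beyond which the mass is $s$. Then

$$
\rho(s)=\int_{\phi_-}^{\phi(s)}e^{-1/v}\,\mathrm d\phi ,\tag{2.6}
$$

and $\tau(s)$ is the mean number of $e$-folds spent beyond $\phi(s)$ when starting there. In several dimensions, the supremum in Eq. (2.5) selects the most efficient trap of each mass.

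In Appendix A, we prove that for every integer $k\geq1$,

$$
\left(\frac ke\right)^kJ_k\ \le\ \int_\Omega f_k\,\mathrm d\mu\ \le\ (k+1)!\,k^k\,J_k .\tag{2.7}
$$

These constants depend on nothing but $k$. Together with Eqs. (2.3) and (2.4), this gives our main result: for every $n\ge1$,

$$
\boxed{\ \langle\mathcal N^n\rangle(\phi^{\rm in})\ \asymp\ \int_0^Z\tau^{\,n-1}(s)\,\mathrm ds\ }\tag{2.8}
$$

The implied constants depend only on $n$, on $\phi^{\rm in}$, and on the potential and the metric inside $U$. They are independent of the position and shape of the wall, and of the potential and geometry outside $U$.

A moment thus stays bounded as the wall is removed if and only if the integral in Eq. (2.8) does. If it diverges, the integral gives the rate. No differential equation has to be solved, since test functions bound $\tau$ from below and Sobolev inequalities bound it from above.

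## 3 Reflecting Walls and Infinite Inflation

### 3.1 Mean Number of $e$-folds

For $n=1$, Eq. (2.8) reads $\langle\mathcal N\rangle\asymp Z$. With a reflecting wall of any shape, one therefore has

$$
\text{infinite inflation}\iff\int_{\Omega_\infty}\frac{e^{1/v}}{v}\,\mathrm d\phi=\infty .\tag{3.1}
$$

This holds whether or not $p_+$ vanishes.

As a first example, consider a hyperbolic field space with curvature radius $L$, whose volume element grows like $e^{(D-1)r/L}$. If $\epsilon_1=|\nabla\ln v|^2/2\le1$ at large $r$, then $v\lesssim e^{\sqrt2\,r}$. Hence, for $D\geq1+\sqrt2L$, every such potential leads to infinite inflation.

In the rest of Sec. 3 and in Sec. 4.1, field space is flat. We take $\Omega_\infty=\mathbb R^D\setminus K$ with $K$ a smooth compact region, or a half-line if $D=1$. We also assume $v\ge v_0>0$ on $\Omega_\infty$. Then $e^{1/v}\asymp1$, with constants that may now depend on $v_0$.

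### 3.2 Spherical Walls

Let the wall be the sphere $r=r_+$, the potential and the end-surface being arbitrary. Define

$$
M(r)=\int_{\Omega\cap\{|\phi|>r\}}\frac{\mathrm d\phi}{v},\qquad 
\ell_D(r)=\begin{cases}1+r&D=1\\ \ln(2+r)&D=2\\ 1&D\ge3 .\end{cases}
$$

The trapping profile is estimated in Appendix C, and Eq. (2.8) becomes

$$
\langle\mathcal N^n\rangle\asymp\int_\Omega\left[\ell_D(r)\,M(r)\right]^{n-1}\frac{\mathrm d\phi}{v} .\tag{3.2}
$$

Only the average of $1/v$ over spheres enters this expression. Valleys, barriers and other angular features affect the finiteness of the moments through this average alone.

For $D\ge3$, Eq. (3.2) reduces to

$$
\langle\mathcal N^n\rangle\asymp\left(\int_\Omega\frac{\mathrm d\phi}{v}\right)^{n}.\tag{3.3}
$$

Whatever the potential, the moments are then either all finite or all infinite. This dichotomy fails with fewer fields. For $D=1$ and $v\asymp\phi^p$, the $n^{\rm th}$ moment is finite if and only if $p>2-1/n$. For $D=2$ and $v\asymp r^2\ln^br$, it is finite if and only if $b>2-1/n$.

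### 3.3 Polynomial Potentials

Suppose that $v\asymp\sum_\alpha\prod_i|\phi_i|^{\alpha_i}$ on $\Omega_\infty$. The sum runs over finitely many exponent vectors with $\alpha_i\geq0$, and $\alpha=0$ is included since $v\geq v_0$. The convex hull of these vectors is the Newton polytope of $v$.

Set $|\phi_i|=e^{t_i}$ and $\mathbf 1=(1,\dots,1)$. The integral of $1/v$ converges together with

$$
\int_{\mathbb R^D}e^{-h(t)}\,\mathrm dt,\qquad h(t)=\max_\alpha\,(\alpha-\mathbf 1)\cdot t .
$$

The convergence of such integrals is well understood (see e.g. Ref. [18]). If $\mathbf 1$ is interior to the polytope, then $h\gtrsim|t|$ and the integral converges. Otherwise $h\le0$ along some ray, so $h$ is bounded above in a tube around that ray and the integral diverges. Therefore

$$
\langle\mathcal N\rangle\text{ is finite}\iff(1,\dots,1)\text{ is interior to the Newton polytope of }v .\tag{3.4}
$$

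In the convergent case $r^\varepsilon/v$ is also integrable for small $\varepsilon>0$, so $M\lesssim r^{-\varepsilon}$. For $D\ge2$ and a spherical wall, all moments are then finite by Eq. (3.2).

For "separable" potentials, $v\asymp\sum_i|\phi_i|^{p_i}$ with $p_i>0$, the polytope is a simplex, and infinite inflation occurs if and only if

$$
\sigma\equiv\sum_{i=1}^D\frac1{p_i}\ \ge1 .\tag{3.5}
$$

The threshold $D\ge p$ of Ref. [4] is recovered when the exponents are equal.

Interactions can change the answer. The potential $m_1^2\phi_1^2+m_2^2\phi_2^2$ has $\sigma=1$ and gives infinite inflation. Adding $g^2\phi_1^2\phi_2^2$ turns the polytope into the square $[0,2]^2$, so every moment becomes finite, however small $g\ne0$ is.

### 3.4 Universal Distribution

For $D\ge3$ and a spherical wall, the divergence can be described exactly. Let $p_+(\phi)$ be the large-field exploration probability of Refs. [4, 6], and define

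$$
\mathcal C=\Phi[p_+],\qquad T=Z/\mathcal C .
$$

In Appendix E, it is shown that for every potential with $Z\to\infty$,

$$
\frac{\langle\mathcal N^n\rangle(\phi)}{T^n}\ \xrightarrow[r_+\to\infty]{}\ n!\;p_+(\phi).\tag{3.6}
$$

The convergence holds with all derivatives in $\phi$, uniformly on bounded sets. The limiting moments determine their distribution, so $x=\mathcal N/T$ converges in law to

$$
P(x)=(1-p_+)\,\delta(x)+p_+\,e^{-x},\qquad x\ge0 .\tag{3.7}
$$

This relates the two critical phenomena of Ref. [4]. The divergence is carried by a fraction $p_+$ of the trajectories, and these return after an exponentially distributed time, as in a metastable system [10].

Let us adopt the definitions of Ref. [5],

$$
\mathcal P_\zeta=\frac{\mathrm d\langle\delta\mathcal N^2\rangle}{\mathrm d\langle\mathcal N\rangle},\qquad 
f_{\rm NL}=\frac{5}{72\,\mathcal P_\zeta^2}\frac{\mathrm d^2\langle\delta\mathcal N^3\rangle}{\mathrm d\langle\mathcal N\rangle^2},
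$$

where $\delta\mathcal N=\mathcal N-\langle\mathcal N\rangle$, and the derivatives are taken along any smooth curve of starting points with $\mathrm dp_+\ne0$. At leading order, Eq. (3.6) gives $\langle\delta\mathcal N^2\rangle=T^2(2p_+-p_+^2)$ and $\langle\delta\mathcal N^3\rangle=T^3(6p_+-6p_+^2+2p_+^3)$. Hence

$$
\frac{\mathcal P_\zeta}{T}\to2(1-p_+),\qquad f_{\rm NL}\,\mathcal P_\zeta\to-\frac5{12}.\tag{3.8}
$$

The second limit is independent of the potential, of the end-surface and of the starting point.

## 4 Dependence on the Wall

### 4.1 Equipotential Walls

An ultraviolet cutoff is naturally placed at fixed energy, $v=v_+$. For $v(r)$ potentials this is a sphere, but in general it is not. The finiteness of the mean is unaffected, by Eq. (3.1). Higher moments, however, can feel the difference.

Let $D\ge2$, and let $v$ be smooth and convex on $\mathbb R^D$, with $v\asymp\sum_i|\phi_i|^{p_i}$ at large $r$. One example is $v=\sum_ic_i[(1+\phi_i^2)^{p_i/2}-1]$ with $c_i>0$ and $p_i>1$. Assume $\sigma<1$, since otherwise all moments diverge, and let $p=\min_ip_i$. In Appendix F, Eq. (2.8) is shown to give

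$$
\langle\mathcal N^n\rangle\asymp\max\left(1,v_+^{\beta_n}\right),\qquad 
\beta_n=\sigma-1+(n-1)\left(\frac2p-1\right).\tag{4.1}
$$

If $p\ge2$, all moments are finite. If $p<2$, they are finite only up to the order $n\le1+p(1-\sigma)/(2-p)$. The reason is that the wall encloses a long channel along the flattest field. Its far end has mass $v_+^{\sigma-1}$, which is small, but it traps the system for $v_+^{2/p-1}$ $e$-folds.

For instance, with $(p_1,p_2)=(4/3,6)$ the mean stays finite while the variance grows like $v_+^{5/12}$. With a spherical wall, every moment of the same model is finite.

### 4.2 Absorbing Walls

Now let $\mathcal N$ be the time at which either boundary is first reached, so that $f_n=0$ on $\partial\Omega_+$ as well. In Appendix D, it is shown that in the general setting of Sec. 2.1, the mean diverges as the wall is removed if and only if

$$
\int_{\Omega_\infty}(1-p_+)\,\mathrm d\mu=\infty .\tag{4.2}
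$$

In the flat setting of Sec. 3, this is the same as Eq. (3.1) for $D\le2$. For $D\ge3$, it becomes

$$
\int_{\Omega_\infty}\frac{\mathrm d\phi}{(1+r)^{D-2}\,v}=\infty .\tag{4.3}
$$

For $v\propto r^p$, the mean is thus infinite if and only if $p\le\min(D,2)$.

It is remarked in Sec. 4 of Ref. [4] that an absorbing wall would lead to the same conclusions as a reflecting one. Equation (4.3) shows that this fails for $2<p\le D$, which includes the case $p=4$, $D=7$ displayed there. A trajectory that escapes to large $r$ is absorbed quickly, whereas a reflecting wall keeps it until it finds the end-surface again.

For separable potentials with $D\geq2$, only the two largest exponents $p'$ and $p''$ matter. All moments are finite if $1/p'+1/p''<1$, and all are infinite otherwise. The results for these potentials are collected in Table 1.

| Wall | Mean finite if and only if | $n^{\rm th}$ moment finite if and only if |
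|---|---|---|
| Reflecting, spherical | $\sigma<1$ | $\sigma<1$ |
| Reflecting, equipotential (convex $v$) | $\sigma<1$ | $\sigma<1$ and $(n-1)(2/p-1)\le1-\sigma$ |
| Absorbing, any shape | $1/p'+1/p''<1$ | $1/p'+1/p''<1$ |

*Table 1. Finiteness of the moments when the wall is removed, for $v\asymp\sum_i|\phi_i|^{p_i}$ and $D\ge2$. Here $\sigma=\sum_i1/p_i$, $p$ is the smallest exponent, and $p'$, $p''$ are the two largest.*

## 5 Conclusion

We have determined every moment of the number of $e$-folds, up to wall-independent factors, for arbitrary potentials, field-space metrics and reflecting walls. Two lessons follow from Eq. (2.8).

Firstly, the critical number of fields found for $v(r)$ potentials is a special case of a criterion on the weighted volume of field space. That volume depends on interactions and on curvature as well as on $D$. The dimension keeps a separate role: for three or more canonical fields and a spherical wall, it forces the moments to diverge together, according to the universal law (3.7).

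Secondly, infinite inflation is a property of the potential and the regulator together. The shape of a reflecting wall can decide whether the variance is finite, and an absorbing wall can remove the divergence altogether.

These statements have a definite scope. They concern Eq. (2.1), extrapolated to large fields as in Ref. [4], and they require a compact end-surface. For absorbing walls, higher moments were obtained only for separable potentials. Finally, the implied constants can involve factors $e^{\pm\mathcal O(1/v_0)}$. There is therefore no conflict with the finding of Ref. [5] that sub-Planckian predictions are insensitive to the wall over a very wide range of its positions.

## A Capacity Bounds

In this appendix, Eq. (2.7) is proved. Let $G=(-\mathcal L)^{-1}$ with the boundary conditions of Sec. 2.1, so that $f_k=k!\,G^k1$. The lowest eigenvalue $\Lambda_0$ of $-\mathcal L$ is positive, and $\operatorname{cap}(A)\ge\Lambda_0\,\mu(A)$. Hence $\tau\le1/\Lambda_0$, and all the integrals below are finite.

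### A.1 Lower Bound

The probability that $\mathcal N>t$ is $e^{t\mathcal L}1$. Let $Q(t)=\int e^{t\mathcal L}1\,\mathrm d\mu$. Take a set $A$ with $\mu(A)\geq s$, and a function $0\le\psi\le1$ that is admissible for $\operatorname{cap}(A)$. Its norm in $L^2(\mu)$ obeys $\|\psi\|^2\geq s$. Positivity of $e^{t\mathcal L}$, followed by Jensen's inequality for the spectral measure of $\psi$, gives

$$
Q(t)\ge\int\psi\,e^{t\mathcal L}\psi\,\mathrm d\mu\ \ge\ \|\psi\|^2e^{-t\mathcal E(\psi)/\|\psi\|^2}\ \ge\ s\,e^{-t\mathcal E(\psi)/s}.
$$

Optimising over $\psi$ and $A$ yields $Q(t)\ge s\,e^{-t/\tau(s)}$. Every $s$ with $\tau(s)\ge t/k$ therefore satisfies $s\le e^kQ(t)$, so the set of such $s$ has length at most $e^kQ(t)$. It follows that

$$
\int f_k\,\mathrm d\mu=\int_0^\infty kt^{k-1}Q(t)\,\mathrm dt\ \ge\ e^{-k}\int_0^Z[k\tau(s)]^k\,\mathrm ds ,
$$

which is the lower bound.

We will also need a simple estimate. Choose a collar of $\partial\Omega_-$ inside $U$, with mass at most $\mu(U)/2$. Its complement has mass at least $Z/2$, and its capacity is bounded independently of the wall. Thus $\tau(s)\gtrsim s$ for $s\le Z/2$, and

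$$
J_k\gtrsim Z^{k+1}\gtrsim1 .\tag{A.1}
$$

### A.2 Upper Bound

For a function $f\geq0$, let $f^*$ be its decreasing rearrangement on $(0,Z)$ with respect to $\mu$. Let $f$ be smooth and positive in $\Omega$, and set $u=Gf$. We first show that

$$
u^*(s)\le\int_0^Z\rho\big(\max(s,s')\big)\,f^*(s')\,\mathrm ds' .\tag{A.2}
$$

Estimates of this type are due to Refs. [15, 16]. We give a proof for the present setting.

For $0<t<\max u$, define

$$
F(t)=\int_{u>t}f\,\mathrm d\mu>0,\qquad \Theta(t)=\int_0^t\frac{\mathrm dt'}{F(t')} .
$$

Let $\chi$ be Lipschitz with $\chi(0)=0$. Testing $-\mathcal Lu=f$ against $\chi(u)$ and using Fubini's theorem gives

$$
\int e^{1/v}\chi'(u)|\nabla u|^2\,\mathrm d\phi=\int f\,\chi(u)\,\mathrm d\mu=\int_0^\infty\chi'(t')F(t')\,\mathrm dt' .\tag{A.3}
$$

The function $\psi=\Theta(\min(u,t))/\Theta(t)$ is admissible for the set $\{u\ge t\}$. Using Eq. (A.3) with $\chi'=F^{-2}$ on $[0,t)$ and $\chi'=0$ beyond, one finds $\mathcal E(\psi)=1/\Theta(t)$. Consequently,

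$$
\Theta(t)\le\rho(s)\qquad\text{whenever }t<u^*(s).\tag{A.4}
$$

Now fix $t<u^*(s)$. The second equality in Eq. (A.3), with $\chi'=1/F$ on $[0,t)$, gives

$$
t=\int f\;\Theta(\min(u,t))\,\mathrm d\mu .
$$

The rearrangement of $\Theta(\min(u,t))$, evaluated at $s'$, is $\Theta(\min(u^*(s'),t))$. By Eq. (A.4) and the continuity of $\Theta$, this is at most $\rho(\max(s,s'))$. The Hardy–Littlewood inequality $\int fg\,\mathrm d\mu\le\int f^*g^*\,\mathrm ds$ then gives Eq. (A.2) upon letting $t\to u^*(s)$.

Iterating Eq. (A.2) from $f=1$, one obtains

$$
\int G^k1\,\mathrm d\mu\le\int_{(0,Z)^{k+1}}\ \prod_{i=1}^k\rho\big(\max(s_{i-1},s_i)\big)\,\mathrm ds_0\cdots\mathrm ds_k .
$$

Let $s_j$ be the smallest of the $k+1$ variables. In each factor, keep only the variable whose index is further from $j$. Since $\rho$ is non-increasing, the product is at most $\prod_{i\ne j}\rho(s_i)$. Summing over $j$ gives

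$$
\int G^k1\,\mathrm d\mu\le(k+1)\int_0^ZH^k\,\mathrm ds,\qquad H(s)=\int_s^Z\rho(s')\,\mathrm ds' .
$$

The last step is Hardy's inequality. Since $H\le\ln(Z/s)/\Lambda_0$, integration by parts produces no boundary term, and Hölder's inequality gives

$$
\int H^k=k\int\tau H^{k-1}\le k\,J_k^{1/k}\left(\int H^k\right)^{1-1/k}.
$$

Hence $\int H^k\le k^kJ_k$, which completes the proof of Eq. (2.7).

## B Moments and Fluxes

In this appendix, Eq. (2.4) is proved. All constants depend only on $n$, on $\phi^{\rm in}$ and on the data in $U$.

Choose smooth connected neighbourhoods $U=U_0\supset U_1\supset\dots\supset U_n$ of $\partial\Omega_-$, all containing $\phi^{\rm in}$, such that the outer boundary $\Sigma_j$ of $U_j$ lies inside $U_{j-1}$. Let $G_j$ be the inverse of $-\mathcal L$ on $U_j$ with absorbing boundaries, and let $S_j=\sup_{U_j}f_j$.

On $U_{j-1}$, write

$$
f_j=j\,G_{j-1}f_{j-1}+h_j .
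$$

The first term lies between $0$ and $jS_{j-1}G_{j-1}1$. Both this term and its flux are therefore non-negative and $\lesssim S_{j-1}$.

The second term is non-negative, satisfies $\mathcal Lh_j=0$, and vanishes on $\partial\Omega_-$. Harnack's inequality [19] gives $h_j\asymp h_j(\phi^{\rm in})$ on $\Sigma_j$. Let $q_j$ solve $\mathcal Lq_j=0$ in $U_j$, with $q_j=0$ on $\partial\Omega_-$ and $q_j=1$ on $\Sigma_j$. The maximum principle gives $h_j\asymp h_j(\phi^{\rm in})\,q_j$ throughout $U_j$. Since $\Phi[q_j]>0$,

$$
h_j(\phi^{\rm in})\asymp\sup_{U_j}h_j\asymp\Phi[h_j].\tag{B.1}
$$

Combining the two terms,

$$
S_j\lesssim\Phi_j+S_{j-1},\qquad \Phi_j\lesssim f_j(\phi^{\rm in})+S_{j-1}.\tag{B.2}
$$

To close the induction, we use the inequality $\langle\mathcal N^{a+b}\rangle\ge\langle\mathcal N^a\rangle\langle\mathcal N^b\rangle$, valid for any non-negative random variable, in two ways.

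- Starting from $\phi^{\rm in}$, the mean is at least $G_01(\phi^{\rm in})\gtrsim1$. Hence $f_{j-1}(\phi^{\rm in})\lesssim f_j(\phi^{\rm in})$.
- Starting from the distribution $\mu/Z$, the $k^{\rm th}$ moment is $\Phi_{k+1}/[(k+1)Z]$, and the mean is $\gtrsim1$ by Eqs. (2.7) and (A.1). Hence $\Phi_{j-1}\lesssim\Phi_j$. This also holds for $j=1$ with $\Phi_0\equiv1$, because $\Phi_1=Z$.

Since $S_0=1$, the first relation in Eq. (B.2) now gives $S_j\lesssim\Phi_j$ by induction. The second then gives $\Phi_j\lesssim f_j(\phi^{\rm in})+\Phi_{j-1}$, and so $\Phi_j\lesssim f_j(\phi^{\rm in})$ by induction. This proves Eq. (2.4).

## C Trapping Profile for Spherical Walls

In this appendix, Eq. (3.2) is derived. Define $r(s)$ by $\mu(\Omega\cap\{r>r(s)\})=s$. Since $\mathrm d\mu\asymp\mathrm d\phi/v$, the claim is that

$$
J_k\asymp\int_0^Z\left[s\,\ell_D(r(s))\right]^k\mathrm ds .\tag{C.1}
$$

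Both sides are $\gtrsim Z^{k+1}\gtrsim1$, so contributions of order $Z^{k+1}$ can be ignored. For $D=1$, the claim then follows from Eq. (2.6).

For $D\geq2$, test functions are extended by zero to $K$. Let $B\supset K$ be a ball, $|B|$ its volume, and $\psi_B$ the mean of $\psi$ over it. The Sobolev–Poincaré inequality [19] reads

$$
\|\psi-\psi_B\|_{L^q(B)}\le\kappa\,\|\nabla\psi\|_{L^2(B)} .\tag{C.2}
$$

For $D\ge3$, it holds with $q=2D/(D-2)$ and $\kappa$ depending only on $D$. For $D=2$, it holds for every $q\ge2$ with $\kappa=C\sqrt q\,|B|^{1/q}$.

Let $\psi=1$ on $A$, where $\mu(A)\geq s$. Restricting the left-hand side of Eq. (C.2) first to $K$ and then to $A\cap B$, and using $1\le|\psi_B|+|1-\psi_B|$, one finds

$$
\frac1{\operatorname{cap}(A)}\le\kappa^2\left(|K|^{-1/q}+|A\cap B|^{-1/q}\right)^2 .
$$

**Case $D\ge3$.** Take for $B$ the ball of radius $r_+$. The density of $\mu$ is bounded, so $|A|\gtrsim s$ and $\tau(s)\lesssim s+s^{2/D}$. Hence $J_k\asymp Z^{k+1}$.

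**Case $D=2$.** Fix a radius $r_0$ whose ball contains $K$, and let $B$ have radius $\max[r_0,r(s/2)]$. Then $\mu(A\cap B)\ge s/2$. Choosing $q=2+\ln(|B|/|K|)+\ln(|B|/|A\cap B|)$ gives

$$
\rho(s)\lesssim\ell_2(r(s/2))+\max[0,\ln(1/s)] .
$$

After rescaling $s$, this gives the upper bound in Eq. (C.1). Conversely, if $r(s)>2r_0$, take the test function $\ln(r/r_0)/\ln[r(s)/r_0]$, truncated to $[0,1]$. It shows that $\rho(s)\gtrsim\ell_2(r(s))$, which gives the lower bound.

## D Absorbing Walls

Let $p_+^\Omega$ be the probability of reaching the wall before the end-surface. It solves $\mathcal Lp_+^\Omega=0$, and equals $0$ on $\partial\Omega_-$ and $1$ on $\partial\Omega_+$ [4]. As the wall is removed, it converges to $p_+$ from above. With an absorbing wall, Green's identity gives

$$
\Phi[f_1]=\int_\Omega(1-p_+^\Omega)\,\mathrm d\mu\ \longrightarrow\ \int_{\Omega_\infty}(1-p_+)\,\mathrm d\mu .
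$$

The derivation of Eq. (B.2) did not use the condition on the wall. Moreover $f_1\ge G_01$, so $f_1(\phi^{\rm in})$ and $\Phi[f_1]$ are both $\gtrsim1$. Hence $f_1(\phi^{\rm in})\asymp\Phi[f_1]$, which proves Eq. (4.2).

In flat space with $D\le2$, one has $p_+=0$ [6]. Indeed, $\Phi[p_+^\Omega]=\mathcal E(p_+^\Omega)$ is the minimum energy for the given boundary values. A linear ($D=1$) or logarithmic ($D=2$) test function shows that it tends to zero, and Eq. (B.1) applies.

For $D\ge3$, extend the conductivity $e^{1/v}$ to $K$ with the same bounds. By the theorem of Littman, Stampacchia and Weinberger [20], a divergence-form operator on $\mathbb R^D$ whose conductivity lies between two positive constants has a Green function $\Gamma(\phi,\phi')\asymp|\phi-\phi'|^{2-D}$. Place the pole $\phi'$ inside $K$. The maximum principle gives $\Gamma-\sup_{\partial\Omega_+}\Gamma\lesssim1-p_+^\Omega\lesssim\Gamma$, and therefore

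$$
1-p_+\asymp(1+r)^{2-D}.\tag{D.1}
$$

This proves Eq. (4.3).

Consider now a separable potential. For $D=2$, the mean obeys Eq. (3.5). The higher moments are bounded by those for an enclosing reflecting circle, so they are finite when the mean is. For $D\geq3$, label the fields so that $p_1=p'\ge p_2=p''$ are the two largest exponents.

*Divergence.* Take the region where $|\phi_i|\in[t,2t]$ for $i\geq2$ and $|\phi_1|\le t^{p''/p'}$. There, $v\asymp t^{p''}$ and $r\asymp t$, so the region contributes $t^{1+p''/p'-p''}$ to the integral in Eq. (4.3). If $1/p'+1/p''\ge1$, the sum over $t=2^j$ diverges.

*Convergence.* If $1/p'+1/p''<1-\varepsilon$ for some $\varepsilon>0$, use

$$
v\gtrsim\left(1+|\phi_1|^{p'}+|\phi_2|^{p''}\right)^{1-\varepsilon}(1+r)^{\varepsilon p}.
$$

The integral of $(1+r)^{2-D-\varepsilon p}$ over the other $D-2$ fields is bounded, and the remaining integral over $\phi_1$ and $\phi_2$ converges.

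*Higher moments.* The Green function of $\Omega$ is at most $\Gamma$. Thus $f_1$ is bounded by a constant times the convolution of $r^{2-D}$ with $(1+\sum_i|\phi_i|^{p_i})^{-1}$. Both functions are even and non-increasing in each $|\phi_i|$. Applying the Hardy–Littlewood inequality to one coordinate at a time shows that the convolution is largest at the origin, where it has just been shown to be finite. Then $f_n\le n!\,(\sup f_1)^n\lesssim1$.

## E Limit of the Rescaled Moments

In this appendix, Eq. (3.6) is proved. Here $D\geq3$, the wall is a reflecting sphere, and $Z\to\infty$. By Appendix C, $\Phi_n\asymp Z^n$. The functions $g_n=f_n/\Phi_n$ have unit flux and satisfy

$$
-\mathcal Lg_n=n\,\frac{\Phi_{n-1}}{\Phi_n}\,g_{n-1}.
$$

They are bounded on bounded sets by Appendix B, since $U$ is arbitrary, and the right-hand side is of order $1/Z$. By elliptic regularity [19], every sequence of walls has a subsequence along which $g_n$ converges with all derivatives, locally and up to $\partial\Omega_-$. The limit $g$ satisfies $\mathcal Lg=0$, vanishes on $\partial\Omega_-$, and has $\Phi[g]=1$.

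To identify $g$, note that

$$
\mathcal E(f_n)=n\int f_nf_{n-1}\,\mathrm d\mu\le n\int f_{2n-1}\,\mathrm d\mu=\tfrac12\Phi_{2n},
$$

so that $\mathcal E(g_n)\lesssim1$. Let $\bar g_n$ be the mean of $g_n$ over the ball $r<r_+$, and let $q=2D/(D-2)$. Equation (C.2) gives $\|g_n-\bar g_n\|_{L^q}\lesssim1$. Since $g_n=0$ on $K$, the numbers $\bar g_n$ are bounded, and we may assume $\bar g_n\to a$.

Fatou's lemma gives $g-a\in L^q$. For uniformly elliptic equations in divergence form, the value of a solution at a point is bounded by its $L^q$ norm on the surrounding unit ball (Theorem 8.17 of Ref. [19]). Hence $g\to a$ at infinity. By Eq. (D.1) and the maximum principle, $g=a\,p_+$, and the unit flux fixes $a=1/\mathcal C$. The limit does not depend on the subsequence, so

$$
g_n\to p_+/\mathcal C,\qquad \bar g_n\to1/\mathcal C .
$$

Finally, the density of $\mu$ is bounded, so Hölder's inequality gives $\int|g_n-\bar g_n|\,\mathrm d\mu\lesssim Z^{1-1/q}$. Equation (2.3) then yields

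$$
\frac{\Phi_{n+1}}{\Phi_n}=(n+1)\int g_n\,\mathrm d\mu=(n+1)\,T\,[1+o(1)] .
$$

Since $\Phi_1=\mathcal CT$, one has $\Phi_n=n!\,\mathcal C\,T^n[1+o(1)]$. Multiplying by $g_n$ proves Eq. (3.6).

## F Trapping Profile for Equipotential Walls

In this appendix, Eq. (4.1) is derived. Label the fields so that $p_1=p$, and set $k=n-1\geq1$; the case $n=1$ follows from $Z\asymp1$. For large $E$, the convex set $\{v<E\}$ lies between two centred boxes with sides $\asymp E^{1/p_i}$. Its volume is therefore $\asymp E^\sigma$.

### F.1 Lower Bound

For a small constant $c$, the part of $\Omega$ where $\phi_1>c\,v_+^{1/p}$ has mass $\gtrsim v_+^{\sigma-1}$. A test function rising linearly between $\phi_1=c\,v_+^{1/p}/2$ and $\phi_1=c\,v_+^{1/p}$ has energy $\lesssim v_+^{\sigma-2/p}$. Thus $\rho(s)\gtrsim v_+^{2/p-\sigma}$ on an interval of $s$ of length $\gtrsim v_+^{\sigma-1}$ starting at $0$. This gives $J_k\gtrsim v_+^{\beta_n}$, and $J_k\gtrsim1$ by Eq. (A.1).

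### F.2 Upper Bound

Let $E_j=2^{j-m}v_+$ for $j=0,\dots,m$, where $m$ is chosen so that $E_0$ is within a factor of two of a fixed large constant. Let $W_j=\{v<E_j\}$, so that $W_0\supset K$. Let $X_j$ be the intersection of $W_m$ with a centred ball of radius $\asymp E_j^{1/p}$ that contains $W_j$, the balls being nested. The sets $X_j$ are convex, and

$$
|X_j|\asymp\prod_i\min\left(E_j^{1/p},v_+^{1/p_i}\right)\asymp|X_{j-1}|,\qquad \theta_j\equiv\frac{|W_j|}{|X_j|}\le1 .
$$

On any bounded convex set $X$, and with $q=2D/(D-1)$,

$$
\left(\frac1{|X|}\int_X|\psi-\psi_X|^q\right)^{1/q}\le C_D\operatorname{diam}(X)\left(\frac1{|X|}\int_X|\nabla\psi|^2\right)^{1/2}.\tag{F.1}
$$

For convex sets lying between concentric balls of radii $1$ and $D$, this follows from Lemmas 7.12 and 7.16 of Ref. [19]. By John's ellipsoid theorem, any $X$ is the image of such a set under an affine map whose linear part has norm at most $\operatorname{diam}(X)$, which gives the general case.

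Let $\psi$ vanish on $K$, with $\mathcal E(\psi)=1$, and let $\psi_j$ be its mean over $X_j$. Equation (F.1) and Hölder's inequality give

$$
|\psi_0|\lesssim1,\qquad |\psi_j-\psi_{j-1}|\lesssim E_j^{1/p-\sigma/2}\theta_j^{1/2},\qquad 
\int_{W_j}|\psi-\psi_j|^2\,\mathrm d\phi\lesssim E_j^{2/p}\theta_j^{1/D}.
$$

Let $b_j$ be the supremum of $\int_{\Omega\cap W_j}\psi^2\,\mathrm d\mu$ over such $\psi$. Since $\mathrm d\mu\lesssim\mathrm d\phi/E_i$ on the shell $W_i\setminus W_{i-1}$,

$$
b_j\lesssim\sum_{i\le j}\left[E_i^{2/p-1}\theta_i^{1/D}+E_i^{\sigma-1}\Big(1+\sum_{l\le i}E_l^{1/p-\sigma/2}\theta_l^{1/2}\Big)^2\right].\tag{F.2}
$$

Now set $s_j=2\mu(\Omega\setminus W_j)\lesssim E_j^{\sigma-1}$, and note that $s_m=0$. If $\mu(A)\geq s\ge s_j$, then $\mu(A\cap W_j)\ge s/2$, so $\tau(s)\le2b_j$. Therefore

$$
J_k\lesssim1+\sum_{j=1}^mE_j^{\sigma-1}\,b_j^k .\tag{F.3}
$$

**Case $p\ge2$.** Equation (F.2) gives $b_j\lesssim(j+1)^3$. The sum in Eq. (F.3) is then bounded, in agreement with $\beta_n<0$.

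**Case $p<2$.** The condition $\sigma<1$ forces $p_2>2>p$. Keeping only the factor $i=2$ in $\theta_j$ gives $\theta_j\lesssim E_j^{1/p_2-1/p}+(E_j/v_+)^{1/p_2}$. For a sufficiently small $0<\delta<2/p-1$, it follows that

$$
\theta_j\le\theta_j^{1/D}\lesssim\eta_j\equiv E_j^{-\delta}+(E_j/v_+)^\delta .
$$

With $\theta$ bounded in this way, the sums in Eq. (F.2) are geometric and dominated by their last terms, so $b_j\lesssim E_j^{2/p-1}\eta_j$. Since $\sum_j\eta_j^k\lesssim1$, Eq. (F.3) gives

$$
J_k\lesssim1+\sum_jE_j^{\beta_n}\eta_j^k\lesssim\max\left(1,v_+^{\beta_n}\right).
$$

This proves Eq. (4.1), including the marginal case $\beta_n=0$.
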